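# Summing over fibres: a short proof of the reflection principle for rational lemniscates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pouliasis and Ransford proved that, on the lemniscate $|R|=1$ of a rational function $R$, the harmonic measures at the zeros and the harmonic measures at the poles have the same sum. We prove this in full generality by applying the maximum principle to a single function on the unit disc. The proof uses no Green functions, no conformal mappings and no description of the lemniscate as a curve. We also give short proofs of their converse, for arbitrary domains, and of their negative answer to a question of Younsi, in every degree $d\ge2$.

## 1. The theorem and its known proofs

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle and $\hat{\mathbb C}$ the Riemann sphere. For an open set $G$ and a point $a\in G$, let $\omega_a^G$ be the harmonic measure at $a$ of the component of $G$ containing $a$, regarded as a measure on $\partial G$. The main theorem of Pouliasis and Ransford is the following reflection principle.

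**Theorem 1** ([PR, Theorem 3.1]). *Let $R$ be a rational function of degree $d\geq1$, with zeros $\zeta_1,\dots,\zeta_d$ and poles $p_1,\dots,p_d$ in $\hat{\mathbb C}$, repeated according to multiplicity. Put $\Omega=R^{-1}(\mathbb D)$ and $\Omega^*=\hat{\mathbb C}\setminus\overline\Omega$. Then, for every Borel set $E\subset\partial\Omega$,*
$$
\sum_{j=1}^d\omega_{\zeta_j}^{\Omega}(E)=\sum_{j=1}^d\omega_{p_j}^{\Omega^*}(E).\tag{1}
$$

The sets $\Omega$ and $\Omega^*$ may be disconnected, their components may be multiply connected, and $\partial\Omega$ may pass through critical points of $R$.

### Previous proofs

I know of two approaches.

*Through Dubinin's theorem.* The proof in [PR] deletes the critical points from the lemniscate and cuts the rest into pieces on which $R$ is injective. On both sides of each piece it applies the equality case of Dubinin's majorization principle for harmonic measure [D, Theorem 2], extended from arcs to Borel sets. The analytic work lies in that theorem.

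*Through Green functions.* Lazebnik, Parisé and Younsi [LPY, Theorem 1.9] characterize rational lemniscates among a class of topological graphs. One of their necessary conditions is (1), stated face by face. Their tools [LPY, §2] include the expression of $\log|R|$ on each face by Green functions, and the formula
$$d\omega=-\frac1{2\pi}\frac{\partial g}{\partial n}\,ds$$
away from the vertices. Together these yield (1), because $\log|R|$ is smooth across the lemniscate and the vertices carry no harmonic measure. Since the faces may have corners, they justify the formula for $d\omega$ by mapping conformally onto a domain with analytic boundary and using Schwarz reflection. One could instead take distributional Laplacians, but the work then lies in the identity $\Delta g(\cdot,a)=2\pi(\omega_a-\delta_a)$.

### What is new

Both approaches first compute the two sides of (1), using a theorem about harmonic measure. The proof in §2 compares the two sides directly from the definition of harmonic measure. It needs neither Dubinin's theorem nor any relation between harmonic measure and Green functions. It does not cut the lemniscate into arcs, and critical points on the lemniscate need no separate treatment.

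Its one device, summing a function over the fibres of a holomorphic map, is classical. It appears in the theory of Riemann surfaces [F, §8] and in complex dynamics [L]. The contribution here is its use to prove (1).

Sections 3 and 4 are independent of §2. They simplify and strengthen two further results of [PR].

* The converse [PR, Theorem 3.2] is proved with no hypothesis on the boundary or the connectivity of the domain.
* The degree-three counterexample to Younsi's question [PR, Theorem 4.6] is verified without locating critical points, and for a wider range of parameters. A simpler example settles every degree $d\ge2$.

The other capacity estimates and the Schwarz lemma in [PR] do not depend on Theorem 1 and are not treated here.

## 2. Proof of the reflection principle

Besides the maximum principle, we use three textbook facts [R, §§3.6, 4.1, 4.3]. Here $G\subset\hat{\mathbb C}$ is a domain whose complement contains a disc.

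* **(A) The defining property of harmonic measure.** If $u$ is continuous on $\overline G$ and harmonic in $G$, then $u(a)=\int u\,d\omega_a^G$ for $a\in G$.
* **(B) The Dirichlet problem.** Suppose $G$ has a barrier, meaning a negative subharmonic function that tends to $0$ at $\partial G$. Then every continuous function on $\partial G$ has a continuous extension to $\overline G$ that is harmonic in $G$.
* **(C) Removable singularities.** A bounded harmonic function on a punctured disc extends harmonically to the disc.

**Proof of Theorem 1.** Since $R$ is an open map, $\Omega^*=\{|R|>1\}$, and $\Gamma=\{|R|=1\}$ is the boundary of both $\Omega$ and $\Omega^*$. By the maximum principle for $\log|R|$, each component of $\hat{\mathbb C}\setminus\Gamma$ contains a zero or a pole, so there are finitely many components. Each has the barrier $|R|-1$ or $|1/R|-1$.

Let $\varphi:\Gamma\to\mathbb R$ be continuous. By (B), it extends to a continuous function $u$ on $\hat{\mathbb C}$ that is harmonic off $\Gamma$. Define
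$$
U(w)=\sum_{R(z)=w}u(z),\qquad w\in\hat{\mathbb C},
$$
where the $d$ roots are counted with multiplicity.

The unordered roots depend continuously on $w$, so $U$ is continuous. Away from the finitely many critical values of $R$, the roots are locally holomorphic functions of $w$, and they avoid $\Gamma$ when $w\notin\mathbb T$. So $U$ is harmonic off $\mathbb T$ and the critical values. By (C), it is harmonic on all of $\hat{\mathbb C}\setminus\mathbb T$.

The function $U(w)-U(1/\bar w)$ is therefore continuous on $\overline{\mathbb D}$, harmonic in $\mathbb D$ and zero on $\mathbb T$. By the maximum principle it vanishes, so $U(0)=U(\infty)$. By (A), this says
$$
\sum_{j=1}^d\int\varphi\,d\omega_{\zeta_j}^{\Omega}=\sum_{j=1}^d\int\varphi\,d\omega_{p_j}^{\Omega^*}.
$$
Since $\varphi$ was arbitrary, the two measures are equal. ∎

**Remark.** The mean value property of $U$ also identifies the common measure. It integrates $\varphi$ to
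$$\frac1{2\pi}\int_0^{2\pi}\sum_{R(z)=e^{i\theta}}\varphi(z)\,d\theta .$$

## 3. The converse

In [PR, Theorem 3.2], the next result is proved for a domain containing $\infty$ and bounded by $d$ disjoint analytic Jordan curves, with one point $p_j$ inside each. That proof continues $f$ across the curves and uses Dubinin's theorem to match it with Riemann maps of the holes. The related characterization in [LPY] needs no smoothness, but assumes that the boundary is a finite topological graph. We need only integrate the logarithmic kernel against (1).

**Theorem 2.** *Let $\Omega\subset\hat{\mathbb C}$ be any domain, and let $f:\Omega\to\mathbb D$ be a proper holomorphic map of degree $d\ge1$ with zeros $\zeta_1,\dots,\zeta_d$. Suppose that (1) holds for all Borel sets $E\subset\partial\Omega$, for some points $p_1,\dots,p_d\in\Omega^*=\hat{\mathbb C}\setminus\overline\Omega$, not necessarily distinct. Then $f$ is the restriction of a rational function of degree $d$ with poles $p_1,\dots,p_d$.*

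**Proof.** After a Möbius change of variable, we may assume that $\infty\in\Omega$ and $f(\infty)\ne0$. Then $\Omega^*$ is bounded, and all the $\zeta_j$ and $p_j$ are finite.

Let $g$ be the Green function of $\Omega$. It is symmetric, and $g(\cdot,a)$ tends to $0$ at $\partial\Omega$ because $|f|-1$ is a barrier [R, §4.4]. We have the classical identity
$$
\sum_j g(z,\zeta_j)=-\log|f(z)|,\tag{2}
$$
since the difference of the two sides extends harmonically to $\Omega$ and tends to $0$ at $\partial\Omega$.

Fix $z\in\Omega\setminus\{\infty,\zeta_1,\dots,\zeta_d\}$, and put $\varphi(t)=\log|t-z|$. This function is harmonic near $\overline{\Omega^*}$. In $\Omega$, the harmonic function with boundary values $\varphi$ is
$$
t\longmapsto\log|t-z|+g(t,z)-g(t,\infty),
$$
whose singularities at $z$ and $\infty$ are removable. Integrate $\varphi$ against both sides of (1). By (A), symmetry and (2),
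$$
\sum_j\log|p_j-z|=\sum_j\log|\zeta_j-z|-\log|f(z)|+\log|f(\infty)|.
$$
Thus the holomorphic function $f(z)\prod_j\frac{z-p_j}{z-\zeta_j}$ has constant modulus on $\Omega$, and so it is constant. Hence
$$
f(z)=f(\infty)\prod_{j=1}^d\frac{z-\zeta_j}{z-p_j}.\qquad∎
$$

## 4. Younsi's question

A rational function $R$ of degree $d$ is *$d$-good* if $R(\infty)=0$ and $R^{-1}(\mathbb D)$ is connected and bounded by $d$ disjoint analytic Jordan curves. For a pole $q$, let $K_q$ be the component of $\{|R|\ge1\}$ containing $q$. Younsi asked [PR, Question 1.1] whether, given $d\ge2$, there is a constant $C(d)$ such that
$$
\operatorname{cap}(K_q)\le C(d)\,|\operatorname{Res}(R,q)|
$$
for every $d$-good $R$ and every pole $q$. Here cap denotes logarithmic capacity.

Pouliasis and Ransford disproved this for $d=3$, by establishing part (b) below for $2/3<\eta<1$. To show that their functions are good, they use asymptotic expansions of the four critical points and their critical values.

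**Theorem 3.**

(a) *There is no such constant $C(d)$ for any $d\ge2$.*

(b) *Let $a>0$ and $1/3<\eta<1$. For all sufficiently large $p$, the function*
$$
R_p(z)=\frac a{z-p}+\frac{p-p^\eta}{z-ip}+\frac{p-p^\eta}{z+ip}
$$
*is $3$-good, and $\operatorname{cap}(K_p)\ge ap^{1-\eta}/8$.*

As in [PR], we bound capacity from below by finding a segment in the set. A segment of length $\ell$ has capacity $\ell/4$ [R, §5.2]. To prove goodness, we separate the poles by lines and circles.

**Lemma.** *Let $R$ have degree $d$ and simple poles, with $R(\infty)=0$. Suppose that $|R|<1$ on a nonempty compact set $X\subset\hat{\mathbb C}$, and that the poles lie in distinct components of $\hat{\mathbb C}\setminus X$. Then $R$ is $d$-good.*

**Proof.** Choose $s$ with $\max_X|R|<s<1$. Each component of $\{|R|>s\}$ misses $X$, so it contains at most one pole. The function $R$ maps this component properly onto the disc $\{w\in\hat{\mathbb C}:|w|>s\}$, with degree equal to the number of poles in it. That degree must be one, so there are $d$ components and each is mapped conformally. Hence $\{|R|\ge1\}$ is a union of $d$ disjoint closed Jordan regions with analytic boundaries. The complement of such a union is connected. ∎

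**Proof of Theorem 3(a).** Take $\alpha,\beta>0$ with $\alpha+\beta<1$, and put
$$
R(z)=\frac{\alpha^2}{z}+\frac{\beta^2}{1-z}.
$$
Let $X$ be the line $\operatorname{Re}z=\alpha/(\alpha+\beta)$, together with $\infty$. It separates the two poles. On $X$ we have $|z|\ge\alpha/(\alpha+\beta)$ and $|1-z|\ge\beta/(\alpha+\beta)$, so $|R|\le(\alpha+\beta)^2<1$. By the lemma, $R$ is $2$-good.

Let $\ell=\alpha^2/(1-\beta^2)$, which is less than $1$. For $0<x\le\ell$ we have $R(x)\ge\alpha^2/\ell+\beta^2=1$. Hence $[0,\ell]\subset K_0$, and
$$
\frac{\operatorname{cap}(K_0)}{|\operatorname{Res}(R,0)|}\ge\frac1{4(1-\beta^2)}.\tag{3}
$$
The right side tends to infinity as $\beta\to1$. This settles $d=2$.

For $d>2$, add $\varepsilon\sum_{k=1}^{d-2}(4k-z)^{-1}$ to $R$, and add the circles $|z-4k|=1$, $1\le k\le d-2$, to $X$. On these circles the original function satisfies $|R|\le\alpha^2/3+\beta^2/2<1$. By the lemma, the new function is $d$-good for small $\varepsilon>0$. The added terms are positive on $[0,\ell]$, so (3) still holds. ∎

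**Proof of Theorem 3(b).** Put $\rho=(a/p)^{1/3}$ and $\delta=p^{\eta-1}$. Since $1/3<\eta<1$, for large $p$ we have $\rho\le1/4$ and $2\rho^2<\delta<1$. Write
$$
S(w):=R_p(pw)=\frac{\rho^3}{w-1}+(1-\delta)J(w),\qquad J(w)=\frac{2w}{w^2+1}=1-\frac{(w-1)^2}{w^2+1}.
$$
On the real axis, $|J|\le1$. On the disc $|w-1|\le\rho$ we have $|w^2+1|\ge(\sqrt2-\rho)^2>1$, and so $|J-1|\le\rho^2$.

Let $X$ consist of the circle $|w-1|=\rho$ and the part of $\mathbb R\cup\{\infty\}$ outside it. This set separates the poles $1,i,-i$ of $S$ from one another. On $X$,
$$
|S|\le\rho^2+(1-\delta)(1+\rho^2)\le1-\delta+2\rho^2<1.
$$
By the lemma, $S$ is $3$-good, and hence so is $R_p$.

If $0<t\le\rho^3/(2\delta)$, then $t<\rho$, and
$$
S(1+t)\ge2\delta+(1-\delta)(1-\rho^2)\ge1+\delta-\rho^2>1.
$$
Therefore $K_p$ contains a segment of length $p\rho^3/(2\delta)=ap^{1-\eta}/2$. This gives $\operatorname{cap}(K_p)\ge ap^{1-\eta}/8$. ∎
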